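\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Rigidity and Gaussian fluctuations for the Monge--Amp\`ere gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ particles in $\R^d$ whose energy is the cost of an optimal matching to $N$ fixed targets, and more generally Berman's permanental ensembles, whose equilibrium measure solves a real Monge--Amp\`ere equation. We assume that the potential is convex and that the exponent of the permanent is at most one. In every dimension, we prove a local law on the thermal length scale and a central limit theorem, with a rate in total variation, on all larger scales. The limit is a Gaussian free field, and the number variance is of surface order. For the matching energy these results hold at every positive temperature. In the mean-field regime we prove a central limit theorem for both signs of the temperature. It describes the fluctuations around twisted K\"ahler--Einstein metrics on toric manifolds.
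\end{abstract}

\section{Introduction and results}

\subsection{Monge--Amp\`ere gas}

Fix distinct points $p_1,\dots,p_N\in\R^d$, called targets, and a parameter $k\in(0,\infty]$. For $x=(x_1,\dots,x_N)\in(\R^d)^N$, let
\begin{equation}\label{e:Lambda}
\Lambda_k(x)=\frac1k\log\sum_{\sigma\in S_N}\ee^{k\sum_i x_i\cdot p_{\sigma(i)}},
\qquad
\Lambda_\infty(x)=\max_{\sigma\in S_N}\sum_i x_i\cdot p_{\sigma(i)} .
\end{equation}
The Monge--Amp\`ere gas with inverse temperature $\beta\neq0$ and potential $U:\R^d\to\R$ is the probability measure
\begin{equation}\label{e:P}
P(dx)=\frac1Z\exp\Big(\beta\Lambda_k(x)-\sum_i U(x_i)\Big)\,dx .
\end{equation}
For $\beta>0$ we write $U=\beta V$.

The interaction in \eqref{e:P} is the permanent of the matrix $(\ee^{kx_i\cdot p_j})$, raised to the power $\beta/k$. When the targets are the points of $k^{-1}\Z^d$ in a polytope, this is the permanental ensemble of Berman \cite{Ber13}, the real counterpart of his random point processes on complex manifolds \cite{Ber20}. When $k=\infty$ and $V(x)=\frac12|x|^2$, the density is proportional to
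\[
\exp\Big(-\frac\beta2\min_\sigma\sum_i|x_i-p_{\sigma(i)}|^2\Big),
\]
the Gibbs weight of the optimal matching cost. This cost is a nonlinear version of the Coulomb energy. In dimension one, with equally spaced targets, the model is the one-dimensional jellium.

The law of large numbers and the large deviations of these ensembles are known \cite{Ber13,Hul19}. To our knowledge, their fluctuations have not been determined for $d\geq2$, except in the case $\beta=k$, where the particles are independent up to labelling. We determine them here under the standing assumption
\begin{equation}\label{e:standing}
\beta\leq k,\qquad U\in C^2\text{ is convex with bounded Hessian},\qquad Z<\infty .
\end{equation}
The first condition is void for the matching energy and for negative $\beta$.

\subsection{Results}

Given $x$ with law $P$, draw a permutation $\sigma$ with probability
\begin{equation}\label{e:q}
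q_\sigma(x)=\exp\Big(k\sum_i x_i\cdot p_{\sigma(i)}-k\Lambda_k(x)\Big).
\end{equation}
For $k=\infty$, take the maximizer in \eqref{e:Lambda}, which is almost surely unique. We then rename the particles so that $x_j$ is the one assigned to $p_j$. The law of the relabelled configuration is denoted by $Q$, and $\E$ is the expectation under $Q$. Symmetric functions have the same law under $P$ and $Q$.

In the first three theorems, $\beta>0$ and $\nabla^2V\leq\kappa$ for some $\kappa\geq1$. The constants $c,C>0$ depend only on $d$ and $\kappa$. In particular, they do not depend on $N$, $\beta$, $k$ or the targets. We set
\[
\ell=\beta^{-1/2},\qquad F_i=\nabla V(x_i)-p_i,\qquad
\cN(B)=\sum_{j}\ee^{-\dist(p_j,B)/(2\ell)}\quad(B\subset\R^d).
\]
Thus $\ell$ is the thermal length, and $\cN(B)$ counts the targets within about $\ell$ of $B$. The first result is a local law.

\begin{theorem}\label{t:local}
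For every nonempty Borel set $B\subset\R^d$,
\begin{equation}\label{e:local}
\E\sum_i\one_{\{p_i\in B\text{ or }\nabla V(x_i)\in B\}}\exp\Big(\frac{|F_i|^2}{8\kappa\ell^2}\Big)\leq C\,\cN(B).
\end{equation}
In particular, $Q(|F_j|\geq t\ell)\leq C\cN(\{p_j\})\,\ee^{-t^2/(8\kappa)}$ for all $j$ and $t\geq0$.
\end{theorem}

If the targets are $h$-separated and $\ell/h$ is bounded, then $\cN(\{p_j\})=O(1)$. For uniformly convex $V$, every particle then lies within $O(\ell)$ of its classical location $(\nabla V)^{-1}(p_j)$, with Gaussian tails and no logarithmic loss.

Our main result concerns the linear statistics $X_f=\sum_if(x_i)$. Let $D$ be an open ball of radius $r$, and let $f\in C^3_c(D)$. Assume that $V\in C^4(D)$ and that, on $D$,
\begin{equation}\label{e:fV}
\nabla^2V\geq\kappa^{-1},\qquad
|\nabla^jV|\leq\kappa r^{2-j}\ \ (j=3,4),\qquad
|\nabla^jf|\leq\kappa r^{-j}\ \ (j=1,2,3).
\end{equation}
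Put $B=\nabla V(D)$. For $p_j\in B$, let $\gamma_j\in D$ be the solution of $\nabla V(\gamma_j)=p_j$, and define
\[
m_f=\sum_{p_j\in B}f(\gamma_j),\qquad
\sigma_f^2=\frac1\beta\sum_{p_j\in B}\big[\nabla f\cdot(\nabla^2V)^{-1}\nabla f\big](\gamma_j),\qquad
A_f=\frac{\ell^2\,\cN(B)}{r^2\sigma_f^2}.
\]

\begin{theorem}\label{t:clt}
Assume \eqref{e:fV}, $\ell\leq r$ and $\sigma_f>0$. Let $\xi$ be a standard Gaussian variable. Then
\begin{equation}\label{e:clt}
d_{\mathrm{TV}}\Big(\frac{X_f-\E X_f}{\sigma_f},\,\xi\Big)+\Big|\frac{\Var X_f}{\sigma_f^2}-1\Big|\leq CA_f\,\frac\ell r .
\end{equation}
Moreover, $|\E X_f-m_f|\leq C\ell^2r^{-2}\cN(B)$.
\end{theorem}

To illustrate, let the targets be $\Pi\cap h\Z^d$ for a convex body $\Pi$, and let $V$ be a fixed smooth and uniformly convex potential. Take $f=f_0((\,\cdot-x_0)/r)$ with $0\neq f_0\in C_c^\infty$ and $\nabla V(x_0)$ in the interior of $\Pi$. If $\max(h,\ell)\ll r\ll1$, then $A_f=O(1)$, and a Riemann sum gives
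\[
\sigma_f^2\sim\frac{r^{d-2}}{\beta h^{d}}\,\det\nabla^2V(x_0)\int\nabla f_0\cdot(\nabla^2V(x_0))^{-1}\nabla f_0\,dx .
\]
Hence the fluctuations converge to those of a Gaussian free field on every such scale. For fixed $f$, the theorem gives the central limit theorem whenever $h\to0$ and $\beta\to\infty$, however slowly, provided that $f$ is not constant on the droplet $(\nabla V)^{-1}(\Pi)$. The support of $f$ may cross the edge of the droplet. When $\ell/h$ is fixed, which means that the microscopic temperature is fixed, the variance has the Coulomb order $(r/h)^{d-2}$.

Next we consider the number $N_A$ of particles in a bounded open set $A$. Let $s$ be the signed distance to $\partial A$, negative in $A$. Assume that $s$ is $C^3$ on $\{|s|<r\}$ and that, on this set,
\begin{equation}\label{e:A}
|\nabla^2s|\leq\kappa/r,\qquad|\nabla^3s|\leq\kappa/r^2,\qquad\nabla^2V\geq\kappa^{-1}.
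\end{equation}

\begin{theorem}\label{t:number}
Assume \eqref{e:A} and $\ell\leq cr$, and let $S=\{|s|\leq\ell\}$. Then $\Var N_A\leq C\cN(\nabla V(S))$.

Suppose in addition that, for some $\rho>0$, every ball of radius $\ell$ contains at most $\kappa\rho\ell^d$ targets, and that for every $y\in\partial A$ the ball $B(\nabla V(y),\kappa\ell)$ contains at least $\rho\ell^d$ targets. Then
\begin{equation}\label{e:number}
c\,\rho\ell\,|\partial A|\leq\Var N_A\leq C\rho\ell\,|\partial A| .
\end{equation}
\end{theorem}

For lattice targets and any fixed microscopic temperature, a ball in the bulk whose radius is $R$ lattice spacings therefore has number variance of order $R^{d-1}$ for large $R$. The gas is hyperuniform with the optimal exponent in every dimension.

Finally we turn to the mean-field regime, in which $\beta\neq0$ and $U$ are fixed and $N\to\infty$. Here $\beta$ may be negative. Let $\psi\in C^3(\R^d)$, and let $\psi^*$ be its Legendre transform. We make the following assumptions.
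\begin{enumerate}
\item[(M1)] We have $\nabla^2\psi>0$ and $\nabla^2U\geq c_0\nabla^2\psi$ for some $c_0>0$. The functions $\nabla U$, $\nabla^2U$ and $\nabla^j\psi$, $j=1,2,3$, are bounded.
\item[(M2)] The measure $\mu=\ee^{\beta\psi-U}dx$ is a probability measure, and $\int\ee^{c_1|x|}d\mu<\infty$ for some $c_1>0$.
\item[(M3)] A compact convex set $\Pi$ contains $\nabla\psi(\R^d)$ and all targets, and $\psi^*$ is finite and continuous on $\Pi$.
\item[(M4)] The measures $\nu_N=\frac1N\sum_j\delta_{p_j}$ converge weakly to $\nu=(\nabla\psi)_\#\mu$, and $k/\log N\to\infty$.
\end{enumerate}
If $\nu$ is uniform on $\Pi$, the relation between $\mu$ and $\nu$ is the Monge--Amp\`ere equation
\begin{equation}\label{e:MA}
\det\nabla^2\psi=|\Pi|\,\ee^{\beta\psi-U}.
\end{equation}
Identifying $\mu$ with its density, we write $Lu=\mu^{-1}\dv(\mu(\nabla^2\psi)^{-1}\nabla u)$.

\begin{theorem}\label{t:mf}
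Assume (M1)--(M4). Then $Z<\infty$ for large $N$. Let $g\in C^3(\R^d)$, $u=g\circ\nabla\psi$ and $f=\beta u-Lu$. Then $N^{-1/2}(X_f-\E X_f)$ converges in law to a centered Gaussian variable with variance $-\int f\,Lu\,d\mu$.
\end{theorem}

In the geometric setting this covers all smooth test functions. Let $M$ be a smooth toric variety, polarized by an ample line bundle with polytope $\Pi$, and use the coordinates $x=(\log|z_1|^2,\dots,\log|z_d|^2)$ on the open orbit. Let $\phi_0$ be the weight of a smooth torus-invariant metric on the bundle, with curvature $\omega_0$. Let $\ee^{-W}dx$ be the push-forward of a smooth invariant volume form $dV_M$. Set $U=\beta\phi_0+W$ and $\Theta=\beta\omega_0+\Ric dV_M$. For the potential $\psi$ of an invariant K\"ahler form $\omega\in[\omega_0]$, suitably normalized, equation \eqref{e:MA} is the twisted K\"ahler--Einstein equation
\begin{equation}\label{e:KE}
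\Ric\omega=-\beta\omega+\Theta .
\end{equation}

\begin{corollary}\label{c:toric}
Assume that $\Theta$ is a K\"ahler form and that \eqref{e:KE} has an invariant K\"ahler solution $\omega\in[\omega_0]$. Let the targets be $\Pi\cap k^{-1}\Z^d$, with $k\to\infty$. Then for every smooth invariant function $f$ on $M$, the variable $N^{-1/2}(X_f-\E X_f)$ converges in law to a centered Gaussian with variance
\[
\sum_{j\geq1}\frac{\lambda_j}{\lambda_j+\beta}\Big(\int fe_j\,d\mu\Big)^2 .
\]
Here $-L$ is the complex Laplacian of $\omega$ on invariant functions, $\lambda_j$ are its nonzero eigenvalues, and $e_j$ are the corresponding eigenfunctions, orthonormal in $L^2(\mu)$.
\end{corollary}

For $\beta>0$ the solution $\omega$ always exists \cite{Aub78,Yau78}. If $M$ is Fano, $\omega_0=\Ric dV_M>0$ and $\beta=-t$, then \eqref{e:KE} is Aubin's continuity path. The corollary then applies for all $0<t<R(M)$, where $R(M)$ is the greatest lower bound on the Ricci curvature \cite{Sze11}.

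We do not treat exponents $\beta/k>1$, nonconvex potentials, or transport to a continuous target measure. In these cases the convexity used below is not available.

\subsection{Strategy}

The starting point is that $Q$ is log-concave, although for $\beta>0$ the measure $P$ in general is not. For $k=\infty$, the reason is that the configurations for which the identity is the optimal matching form a convex cone. For finite $k$, the indicator function of this cone is replaced by $q_{\mathrm{id}}^{1-\beta/k}$, which is log-concave. We thus obtain a Poincar\'e inequality that is uniform in $N$.

The local law uses the opposite convexity, that of $\Lambda_k$ in the unlabelled variables. Displacing one particle shows that only a small fraction of the particles in any region have a large value of $F_i/\ell$. The others are close to their targets, so their number is known. With an exponential weight, this estimate closes in one step.

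For the fluctuations, we write $X_f$ as the sum of a term that satisfies an exact Gaussian integration by parts, the loop equation, and a remainder. The remainder is a sum of $\cN(B)$ terms of size $\ell^2/r^2$. In dimension $d\geq3$ its size can be much larger than $\sigma_f$, so it cannot be neglected term by term. However, its gradient in the labelled variables is proportional to the $F_i$. The Poincar\'e inequality and the local law then show that it is nearly deterministic.

\subsection{Related results}

The ensembles \eqref{e:P} were introduced in \cite{Ber13}, where their large deviations and their relation to \eqref{e:MA} were established. Hultgren \cite{Hul19} studied a version on tori. Proposition~\ref{p:mf} below is a form of Berman's law of large numbers, with a proof adapted to our assumptions. For the determinantal processes on complex manifolds, a central limit theorem is proved in \cite{Ber18}, where the study of their $\beta$-deformations is also proposed. Our results concern the permanental version only.

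In one dimension, the convexity gained by ordering the particles is classical. Brascamp and Lieb \cite{BL75} used it for the jellium, and it is a basic tool for $\beta$-ensembles \cite{BEY14}. Proposition~\ref{p:poincare} extends it to higher dimensions, with the optimal matching in place of the order.

The use of loop equations for fluctuations goes back to Johansson \cite{Joh98}. They were combined with Stein's method by Lambert, Ledoux and Webb \cite{LLW19}, and Poincar\'e inequalities were used to control Stein remainders by Chatterjee \cite{Cha09}. Bauerschmidt, Bourgade, Nikula and Yau \cite{BBNY17} estimated the error terms of the loop equation by a local law for the planar Coulomb gas, and we do the same in Sections~\ref{s:clt} and~\ref{s:number}. One-particle moves were used for density bounds by Thoma \cite{Tho24}.

For Coulomb gases, local laws hold in every dimension \cite{AS21}, and the Gaussian free field limit is known in the plane \cite{LS18,BBNY19}. The central limit theorem of \cite{Ser23} in higher dimensions is conditional. A covariance of the same form as in Corollary~\ref{c:toric} appears on the Debye scale of the planar plasma \cite{BoL26}.

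Theorem~\ref{t:local} represents the gas as a perturbed lattice when the targets form a lattice. This alone does not imply the other results, since dependent perturbations can destroy hyperuniformity in dimension $d\geq3$ \cite{DFHL24}. Central limit theorems for perturbed lattices under mixing assumptions are proved in \cite{FL26}, and a transfer of variance bounds from smooth to sharp test functions for stationary processes is given in \cite{LR26}. We assume neither mixing nor stationarity.

\subsection{Outline of the paper}

Section~\ref{s:labelled} contains the Poincar\'e inequality and the loop equation for the labelled measure. Theorems~\ref{t:local}, \ref{t:clt} and~\ref{t:number} are proved in Sections~\ref{s:local}, \ref{s:clt} and~\ref{s:number}. Section~\ref{s:mf} treats the mean-field regime and depends only on Section~\ref{s:labelled}.

\subsection{Notation}

The gradient in $x_i$ is $\nabla_i$, and $Dv$ is the Jacobian matrix of a vector field $v$. The density of $P$ is $\pi$. The one-point density $\rho_1$ is defined by $\E X_f=\int f\rho_1\,dx$. Relative entropy is denoted by $\Ent$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

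\section{Labelled measure}\label{s:labelled}

In this section $\beta$ may have either sign, and we assume \eqref{e:standing}.

\subsection{Density}

Let $\tilde x_j=x_{\sigma^{-1}(j)}$ be the relabelled configuration. Then $q_\sigma(x)=q_{\mathrm{id}}(\tilde x)$ and $\pi(x)=\pi(\tilde x)$, so $Q$ has density $N!\,\pi\,q_{\mathrm{id}}$. By construction, if $G$ is symmetric and the expressions are nonnegative or integrable, then
\begin{equation}\label{e:transfer}
\E\Big[G\sum_iw(x_i,p_i)\Big]=\int G(x)\sum_\sigma q_\sigma(x)\sum_iw(x_i,p_{\sigma(i)})\,\pi(x)\,dx .
\end{equation}
For $k<\infty$ we have $\Lambda_k=\sum_ix_i\cdot p_i-k^{-1}\log q_{\mathrm{id}}$. Hence the density of $Q$ is proportional to $\ee^{-\Phi}$, where
\begin{equation}\label{e:Phi}
\Phi(x)=\sum_i\big(U(x_i)-\beta p_i\cdot x_i\big)+\Big(1-\frac\beta k\Big)\log\sum_\sigma\ee^{k\sum_ix_i\cdot(p_{\sigma(i)}-p_i)} .
\end{equation}
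The last term is convex, because $\beta\leq k$.

We will also use that
\begin{equation}\label{e:Lambdak}
0\leq\Lambda_k-\Lambda_\infty\leq k^{-1}\log N! .
\end{equation}
As $k\to\infty$, the function $q_{\mathrm{id}}$ converges almost everywhere to the indicator function of the convex cone $\{\Lambda_\infty(x)=\sum_ix_i\cdot p_i\}$. Together with \eqref{e:Lambdak}, this shows that $Q$ converges in total variation to the measure with $k=\infty$. In all cases $Q$ is log-concave, so $P$ and $Q$ have exponential tails.

\subsection{Poincar\'e inequality}

For $y,\eta\in\R^d$, let
\[
|\eta|_y^2=\sup_{\zeta\in\R^d}\big(2\eta\cdot\zeta-\zeta\cdot\nabla^2U(y)\zeta\big).
\]
This equals $\eta\cdot(\nabla^2U(y))^{-1}\eta$ when the Hessian is invertible, and it vanishes when $\eta=0$.

\begin{proposition}\label{p:poincare}
Let $R$ be a bounded Lipschitz function on $(\R^d)^N$, not necessarily symmetric, such that $\sum_i|\nabla_iR|_{x_i}^2$ is bounded. Then
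\begin{equation}\label{e:poincare}
\Var R\leq\E\sum_i|\nabla_iR|_{x_i}^2 .
\end{equation}
\end{proposition}

\begin{proof}
The Brascamp--Lieb inequality \cite{BL76} states that a probability measure $\ee^{-\Psi}dx$ with $\nabla^2\Psi>0$ satisfies
\[
\Var R\leq\int\nabla R\cdot(\nabla^2\Psi)^{-1}\nabla R\;\ee^{-\Psi}dx .
\]
For $k<\infty$, apply it to $\Psi=\Phi+\varepsilon|x|^2+\text{const}$. By \eqref{e:Phi}, $\nabla^2\Psi$ dominates the block diagonal matrix with blocks $\nabla^2U(x_i)$. The integrand is therefore at most $\sum_i|\nabla_iR|^2_{x_i}$, and \eqref{e:poincare} follows as $\varepsilon\to0$. The case $k=\infty$ follows from the convergence in total variation.
\end{proof}

\subsection{Loop equation}

For a bounded Lipschitz vector field $v$ on $\R^d$, let
\begin{equation}\label{e:Y}
Y_v=\sum_i\Big[v(x_i)\cdot\big(\nabla U(x_i)-\beta p_i\big)-\dv v(x_i)\Big].
\end{equation}

\begin{proposition}\label{p:loop}
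For every bounded, symmetric and Lipschitz function $G$,
\begin{equation}\label{e:loop}
\E[Y_vG]=\E\sum_iv(x_i)\cdot\nabla_iG .
\end{equation}
In particular, $\E Y_v=0$.
\end{proposition}

\begin{proof}
The density $\pi$ is locally Lipschitz, and almost everywhere
\[
-\nabla_i\log\pi=\nabla U(x_i)-\beta\sum_\sigma q_\sigma(x)\,p_{\sigma(i)} .
\]
This grows at most linearly, and $P$ has exponential tails. Hence the integral of $\sum_i\dv_{x_i}(v(x_i)G\pi)$ vanishes. Expanding the divergence and using \eqref{e:transfer} gives \eqref{e:loop}.
\end{proof}

\section{Proof of Theorem~\ref{t:local}}\label{s:local}

From here until the end of Section~\ref{s:number}, $\beta>0$ and $0\leq\nabla^2V\leq\kappa$.

\subsection{Displacement of one particle}

\begin{lemma}\label{l:shift}
For every measurable $w\geq0$ on $\R^d$ and every $a\in\R^d$,
\begin{equation}\label{e:shift}
\E\sum_iw(x_i)\,\ee^{\beta a\cdot F_i}\leq\ee^{\beta\kappa|a|^2/2}\;\E\sum_iw(x_i+a).
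\end{equation}
\end{lemma}

\begin{proof}
Let $x^{i}$ be the configuration obtained by replacing $x_i$ with $x_i-a$. For $k<\infty$, the function $t\mapsto t^{\beta/k}$ is concave, so
\[
\ee^{\beta(\Lambda_k(x^i)-\Lambda_k(x))}=\Big(\sum_\sigma q_\sigma(x)\,\ee^{-ka\cdot p_{\sigma(i)}}\Big)^{\beta/k}\geq\sum_\sigma q_\sigma(x)\,\ee^{-\beta a\cdot p_{\sigma(i)}} .
\]
For $k=\infty$, the inequality between the two outer expressions holds because the maximizer for $x$ is a competitor for $x^i$. We also have $V(x_i-a)\leq V(x_i)-a\cdot\nabla V(x_i)+\kappa|a|^2/2$. Therefore
\[
\pi(x)\sum_\sigma q_\sigma(x)\,\ee^{\beta a\cdot(\nabla V(x_i)-p_{\sigma(i)})}\leq\ee^{\beta\kappa|a|^2/2}\,\pi(x^i).
\]
Multiply by $w(x_i)$, integrate, and sum over $i$. The claim follows from \eqref{e:transfer} on the left and a translation of $x_i$ on the right.
\end{proof}

\subsection{Proof of Theorem~\ref{t:local}}

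Fix $z\in\R^d$, and set
\[
w(y)=\ee^{-|\nabla V(y)-z|/\ell},\qquad \mathcal W=\E\sum_iw(x_i)\leq N .
\]
Then $w(y+a)\leq\ee^{\kappa|a|/\ell}w(y)$. We use \eqref{e:shift} with $a=\ell(2\kappa)^{-1/2}\zeta$ and average over a standard Gaussian vector $\zeta$. Since $\ee^{|\zeta|^2/4+\sqrt{\kappa/2}\,|\zeta|}$ has finite mean, we get
\begin{equation}\label{e:weighted}
\E\sum_iw(x_i)\,\ee^{|F_i|^2/(4\kappa\ell^2)}\leq C_1\mathcal W,
\end{equation}
with $C_1=C_1(d,\kappa)\geq 1$.

Choose $K$ so that $C_1\ee^{-K^2/(4\kappa)}=\frac12$. By \eqref{e:weighted}, the particles with $|F_i|>K\ell$ contribute at most $\mathcal W/2$ to $\mathcal W$. For the other particles, $w(x_i)\leq\ee^K\ee^{-|p_i-z|/\ell}$. Since $\mathcal W$ is finite, it follows that $\mathcal W\leq2\ee^K\sum_j\ee^{-|p_j-z|/\ell}$. Inserting this in \eqref{e:weighted} gives
\begin{equation}\label{e:pointwise}
\E\sum_i\ee^{-|\nabla V(x_i)-z|/\ell}\,\ee^{|F_i|^2/(4\kappa\ell^2)}\leq C\sum_j\ee^{-|p_j-z|/\ell}.
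\end{equation}

We integrate \eqref{e:pointwise} over $z$ in the $\ell$-neighbourhood $B'$ of $B$. The right-hand side gives at most $C\ell^d\cN(B)$. If $p_i$ or $\nabla V(x_i)$ lies in $B$, then $B'$ contains a ball of radius $\ell$ on which $|\nabla V(x_i)-z|\leq\ell+|F_i|$. For such $i$,
\[
\int_{B'}\ee^{-|\nabla V(x_i)-z|/\ell}\,dz\geq c\,\ell^d\,\ee^{-|F_i|/\ell}.
\]
Finally, $t^2/(4\kappa)-t\geq t^2/(8\kappa)-2\kappa$ for all $t$, and \eqref{e:local} follows. The tail bound is the case $B=\{p_j\}$, combined with Markov's inequality. \qed

\section{Proof of Theorem~\ref{t:clt}}\label{s:clt}

\subsection{Error terms of the loop equation}

Define $v=(\nabla^2V)^{-1}\nabla f$ and $\Gamma=v\cdot\nabla f$ on $D$, and extend both by zero. By \eqref{e:fV},
\begin{equation}\label{e:vbounds}
|\nabla^jv|\leq Cr^{-1-j}\quad(j=0,1,2),\qquad|\nabla^j\Gamma|\leq Cr^{-2-j}\quad(j=0,1).
\end{equation}
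We write
\begin{equation}\label{e:decomp}
X_f=\ell^2Y_v+R,\qquad R=\sum_i\big[f(x_i)-v(x_i)\cdot F_i+\ell^2\dv v(x_i)\big].
\end{equation}
Since $\E Y_v=0$, we have $\E R=\E X_f$. In this section, $\cN$ stands for $\cN(B)$.

\begin{lemma}\label{l:R}
We have $\Var R\leq C\ell^4r^{-4}\cN$.
\end{lemma}

\begin{proof}
The terms $\nabla f$ and $\nabla^2V\,v$ in the gradient of $R$ cancel, which leaves
\[
\nabla_iR=-Dv(x_i)^{T}F_i+\ell^2\nabla\dv v(x_i).
\]
By \eqref{e:vbounds} and $\ell\leq r$, we get $|\nabla_iR|\leq Cr^{-2}(|F_i|+\ell)\one_D(x_i)$. For $y\in D$ we have $|\eta|_y^2\leq\kappa\ell^2|\eta|^2$. Proposition~\ref{p:poincare} and Theorem~\ref{t:local} now give
\[
\Var R\leq C\ell^2r^{-4}\,\E\sum_i(|F_i|^2+\ell^2)\one_{\{\nabla V(x_i)\in B\}}\leq C\ell^4r^{-4}\cN.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:Gamma}
We have
\[
\E\big|\ell^2X_\Gamma-\sigma_f^2\big|\leq C\ell^3r^{-3}\cN,\qquad|\E X_f-m_f|\leq C\ell^2r^{-2}\cN .
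\]
\end{lemma}

\begin{proof}
If $y\in D$ and $\nabla V(y')=\nabla V(y)$, then by convexity $V$ is affine on the segment $[y,y']$. This forces $y'=y$. Hence $\nabla V$ is a diffeomorphism from $D$ onto the open set $B$, and no point outside $D$ is mapped into $B$.

We may therefore write $f=g\circ\nabla V$ and $\Gamma=\tilde\Gamma\circ\nabla V$ on all of $\R^d$, where $g$ and $\tilde\Gamma$ have compact support in $B$. These functions satisfy
\[
v=(\nabla g)\circ\nabla V,\qquad|\nabla^2g|\leq Cr^{-2},\qquad|\nabla\tilde\Gamma|\leq Cr^{-3},
\]
and we have $m_f=\sum_ig(p_i)$ and $\sigma_f^2=\ell^2\sum_i\tilde\Gamma(p_i)$. Let $I_i$ be the indicator function in \eqref{e:local}. Taylor's formula gives
\[
|\Gamma(x_i)-\tilde\Gamma(p_i)|\leq Cr^{-3}|F_i|\,I_i,\qquad
|f(x_i)-g(p_i)-v(x_i)\cdot F_i|\leq Cr^{-2}|F_i|^2I_i .
\]
The first claim follows from the first bound and Theorem~\ref{t:local}. The second bound shows that $|R-m_f|\leq Cr^{-2}\sum_i(|F_i|^2+\ell^2)I_i$, and the second claim follows in the same way.
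\end{proof}

\subsection{Proof of Theorem~\ref{t:clt}}

The bound on the mean is contained in Lemma~\ref{l:Gamma}. Since $\Gamma\leq Cr^{-2}$, we have $A_f\geq c$, and so $\sqrt{A_f}\leq CA_f$. The two lemmas thus give
\begin{equation}\label{e:errors}
\frac{\E|\ell^2X_\Gamma-\sigma_f^2|}{\sigma_f^2}\leq CA_f\frac\ell r,\qquad
\frac{\sqrt{\Var R}}{\sigma_f}\leq C\sqrt{A_f}\,\frac\ell r\leq CA_f\frac\ell r .
\end{equation}

Let $T=(X_f-\E X_f)/\sigma_f$. For a continuous function $H:\R\to[0,1]$, Stein's equation $\varphi'(t)-t\varphi(t)=H(t)-\E H(\xi)$ has a $C^1$ solution with $|\varphi|\leq2$ and $|\varphi'|\leq2$; see \cite[Chapter~3]{NP12}. The function $\varphi(T)$ is symmetric, so \eqref{e:decomp} and \eqref{e:loop} give
\[
\E[T\varphi(T)]=\frac{\E[\ell^2X_\Gamma\,\varphi'(T)]}{\sigma_f^2}+\frac{\E[(R-\E R)\varphi(T)]}{\sigma_f}.
\]
By \eqref{e:errors}, it follows that $|\E H(T)-\E H(\xi)|\leq CA_f\ell/r$. The supremum of the left-hand side over $H$ is the total variation distance.

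For the variance, \eqref{e:loop} with $G=X_f$ yields
\[
\Var X_f=\ell^2\,\E X_\Gamma+\Cov(X_f,R).
\]
By Proposition~\ref{p:poincare} and Theorem~\ref{t:local}, $\Var X_f\leq\ell^2\E X_\Gamma\leq C\ell^2r^{-2}\cN=CA_f\sigma_f^2$. The Cauchy--Schwarz inequality and \eqref{e:errors} then give $|\Cov(X_f,R)|\leq CA_f\sigma_f^2\,\ell/r$. Together with the first bound in \eqref{e:errors}, this proves \eqref{e:clt}. \qed

\section{Proof of Theorem~\ref{t:number}}\label{s:number}

We take $\ell/r$ small enough that the map $(y,t)\mapsto y+t\nabla s(y)$, from $\partial A\times[-2\ell,2\ell]$ onto $\{|s|\leq2\ell\}$, has Jacobian between $\frac12$ and $2$.

\subsection{One-point density}

\begin{lemma}\label{l:rho}
The function $\rho_1$ is continuous, and
\begin{equation}\label{e:rhoupper}
\ell\int_{\partial A}\rho_1\leq C\cN(\nabla V(S)).
\end{equation}
Under the additional assumptions of Theorem~\ref{t:number}, $\rho_1\geq c\rho$ on $\partial A$.
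\end{lemma}

\begin{proof}
The function $\Lambda_k$ is convex and Lipschitz, and integrals of log-convex functions are log-convex. Hence $\rho_1\ee^{\beta V}$ is finite, positive and log-convex, and $\rho_1$ is continuous. Since $\nabla^2V\leq\kappa$, it follows that for every $y$,
\begin{equation}\label{e:logconvex}
x\mapsto\rho_1(x)\,\ee^{\kappa|x-y|^2/(2\ell^2)}\quad\text{is log-convex, and hence convex.}
\end{equation}
So $\rho_1(y)$ is at most $\ee^{\kappa/2}$ times the average of $\rho_1$ over any segment of length $2\ell$, or ball of radius $\ell$, centered at $y$. Using the normal segments at the points of $\partial A$, we get $\ell\int_{\partial A}\rho_1\leq C\int_S\rho_1$. Theorem~\ref{t:local} then gives \eqref{e:rhoupper}.

Under the additional assumptions, $\cN(B)\leq C\rho\ell^d$ for every set $B$ of diameter at most $2\kappa\ell$. Using balls in place of segments, we deduce from Theorem~\ref{t:local} that $\rho_1\leq C\rho$ on $\R^d$.

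Now fix $y\in\partial A$, and let $B=B(\nabla V(y),\kappa\ell)$. This ball contains at least $\rho\ell^d$ targets. By \eqref{e:local}, there is $K=K(d,\kappa)$ such that the expected number of indices $i$ with $p_i\in B$ and $|F_i|>K\ell$ is at most $\rho\ell^d/2$. Thus, on average, at least $\rho\ell^d/2$ particles satisfy $|\nabla V(x_i)-\nabla V(y)|\leq(K+\kappa)\ell$.

By convexity and \eqref{e:A}, $|\nabla V(x)-\nabla V(y)|\geq\kappa^{-1}\min(|x-y|,r)$ for all $x$. If $\ell/r$ is small enough, these particles therefore lie within distance $C\ell$ of $y$. Hence there is a point $z$ with $|z-y|\leq C\ell$ and $\rho_1(z)\geq c\rho$. Since $z$ is the midpoint of $y$ and $2z-y$, \eqref{e:logconvex} gives
\[
\rho_1(y)\geq c\,\frac{\rho_1(z)^2}{\rho_1(2z-y)}\geq c\rho.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:number}}

We choose a vector field whose divergence has the same jump as $\one_A$. Let
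\[
b(t)=\tfrac14(1-|t|)_+^2,\qquad v=\ell\,b(s/\ell)\nabla s .
\]
Then $v$ is supported in $S$, with $|v|\leq\ell$ and $|Dv|\leq C$. Its divergence is $b'(s/\ell)+\ell\,b(s/\ell)\Delta s$, and $b'$ jumps from $\frac12$ to $-\frac12$ at the origin. So $f=\one_A-\dv v$ agrees almost everywhere with a Lipschitz function, and $|\nabla f|\leq C\ell^{-1}\one_S$. By \eqref{e:Y},
\begin{equation}\label{e:NA}
N_A=R-Y_v,\qquad R=\sum_i\big[f(x_i)+\beta v(x_i)\cdot F_i\big].
\end{equation}
We have $|\nabla_iR|\leq C\ell^{-2}(\ell+|F_i|)\one_S(x_i)$. As in Lemma~\ref{l:R}, it follows that
\begin{equation}\label{e:RA}
\Var R\leq C\cN(\nabla V(S)).
\end{equation}

Next, apply \eqref{e:loop} with $G=X_\chi$, where $\chi$ is a mollification of $\one_A$. The right-hand side equals $\int\rho_1\,v\cdot\nabla\chi\,dx$. Since $\rho_1v$ is continuous, we may remove the mollification and obtain
\[
\E[Y_vN_A]=-J,\qquad J=\frac\ell4\int_{\partial A}\rho_1 .
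\]
Together with \eqref{e:NA}, this gives the identity $\Var N_A=\Cov(N_A,R)+J$. By the Cauchy--Schwarz inequality, it implies
\begin{equation}\label{e:twosided}
\min\Big(\frac J2,\frac{J^2}{4\Var R}\Big)\leq\Var N_A\leq\Var R+2J .
\end{equation}
The first claim of the theorem follows from \eqref{e:rhoupper}, \eqref{e:RA} and \eqref{e:twosided}.

The set $\{|s|\leq2\ell\}$ has volume at most $8\ell|\partial A|$, so $S$ is covered by $C\ell^{1-d}|\partial A|$ balls of radius $\ell$. Under the additional assumptions, the subadditivity of $\cN$ therefore gives $\cN(\nabla V(S))\leq C\rho\ell|\partial A|$. Moreover, $J\geq c\rho\ell|\partial A|$ by Lemma~\ref{l:rho}. Both bounds in \eqref{e:number} now follow from \eqref{e:twosided}. \qed

\section{Proof of Theorem~\ref{t:mf}}\label{s:mf}

In this section we assume (M1)--(M4), and constants may depend on all the fixed data. The role of the local law is played by the following estimate.

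\begin{proposition}\label{p:mf}
For large $N$ we have $Z<\infty$, and
\[
\E\sum_i|\nabla\psi(x_i)-p_i|^2=o(N).
\]
\end{proposition}

We first deduce the theorem and its corollary, and prove the proposition in Section~\ref{s:mfbound}.

\subsection{Proofs of Theorem~\ref{t:mf} and Corollary~\ref{c:toric}}

\begin{proof}[Proof of Theorem~\ref{t:mf}]
Let $v=(\nabla g)\circ\nabla\psi$. Then $\nabla u=\nabla^2\psi\,v$ and $Lu=\dv v+v\cdot\nabla(\beta\psi-U)$. By (M1), the functions $v$ and $f$ are bounded, and so are their first derivatives. From \eqref{e:Y} we obtain
\[
X_f=Y_v+R,\qquad R=\beta\sum_i\big[u(x_i)-v(x_i)\cdot(\nabla\psi(x_i)-p_i)\big].
\]
The gradient of $R$ is
\[
\nabla_iR=-\beta\,\nabla^2\psi(x_i)\,\eta_i,\qquad\eta_i=\nabla^2g(\nabla\psi(x_i))\,(\nabla\psi(x_i)-p_i).
\]
Since $\nabla^2U\geq c_0\nabla^2\psi$, we have $|\nabla^2\psi(y)\eta|_y^2\leq c_0^{-1}\eta\cdot\nabla^2\psi(y)\eta\leq C|\eta|^2$. Propositions~\ref{p:poincare} and~\ref{p:mf} therefore give $\Var R=o(N)$.

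By Proposition~\ref{p:mf} and (M4), the empirical measure of the points $\nabla\psi(x_i)$ converges to $\nu$ in probability. The map $\nabla\psi$ is a diffeomorphism onto an open set of full $\nu$-measure, so the empirical measure of the $x_i$ converges to $\mu$. The function $\Gamma=v\cdot\nabla f$ is bounded and continuous. Hence $X_\Gamma/N$ converges in $L^1$ to
\[
\sigma^2=\int v\cdot\nabla f\,d\mu=-\int f\,Lu\,d\mu .
\]

Let $T=N^{-1/2}(X_f-\E X_f)$ and $\chi_N(t)=\E\,\ee^{\ii tT}$. Proposition~\ref{p:loop} with $G=\ee^{\ii tT}$ shows that
\[
\chi_N'(t)=-t\,\E\Big[\frac{X_\Gamma}N\,\ee^{\ii tT}\Big]+\frac{\ii}{\sqrt N}\,\E\big[(R-\E R)\ee^{\ii tT}\big]=-t\sigma^2\chi_N(t)+o(1),
\]
locally uniformly in $t$. Since $\chi_N(0)=1$, we conclude that $\chi_N(t)\to\ee^{-\sigma^2t^2/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:toric}]
Let $\psi$ be the potential of $\omega$, normalized so that \eqref{e:MA} holds. The vector fields $\partial/\partial x_j$ and the functions $\nabla\psi$ and $\nabla U$ extend smoothly to $M$, so all derivatives of $\psi$ and $U$ are bounded. The K\"ahler forms $\omega$ and $\Theta$ are comparable, because $M$ is compact. This gives (M1).

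The measure $\mu$ is comparable to $\ee^{-W}dx$, which has exponential tails, so (M2) holds. The function $\psi$ differs from the support function of $\Pi$ by a bounded amount. Hence $\psi^*$ is finite on the polytope $\Pi$, and being convex and lower semicontinuous, it is continuous there. This is (M3). Finally, (M4) holds because $\nu$ is uniform on $\Pi$ and $N\sim|\Pi|k^d$.

The cofactor matrix of $\nabla^2\psi$ is divergence free. Hence $Lu=\operatorname{tr}((\nabla^2\psi)^{-1}\nabla^2u)$, which is the complex Laplacian. If $\beta<0$, then $-\nabla^2\log\mu\geq(c_0-\beta)\nabla^2\psi$, and the Brascamp--Lieb inequality for $\mu$ gives $\lambda_j\geq c_0-\beta$ for all $j\geq 1$. For either sign of $\beta$, the operator $\beta-L$ is thus invertible on smooth invariant functions.

Let $u=(\beta-L)^{-1}f$. Every smooth invariant function on $M$ is a smooth function of the moment map $\nabla\psi$. This follows from Schwarz's theorem \cite{Sch75}, applied in the standard toric charts. So $u=g\circ\nabla\psi$ for a smooth $g$, and Theorem~\ref{t:mf} applies. The formula for the variance is the spectral expansion of $-\int fLu\,d\mu$.
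\end{proof}

\subsection{Proof of Proposition~\ref{p:mf}}\label{s:mfbound}

Define
\[
J(y,p)=\psi(y)+\psi^*(p)-y\cdot p,\qquad
G_k(x)=\sum_i\psi(x_i)+\sum_i\psi^*(p_i)-\Lambda_k(x),
\]
and let $\delta_N=k^{-1}\log N!$, which is $o(N)$ by (M4). The measure $P$ is proportional to $\ee^{-\beta G_k}\mu^{\otimes N}$. Since $\nabla^2\psi$ is bounded, $J(y,p)\geq c|\nabla\psi(y)-p|^2$. In particular $G_\infty\geq0$, and by \eqref{e:Lambdak},
\begin{equation}\label{e:G}
-\delta_N\leq G_k\leq G_\infty .
\end{equation}
For $k<\infty$, taking the logarithm of \eqref{e:q} and averaging over $\sigma$ gives
\[
\sum_\sigma q_\sigma\sum_iJ(x_i,p_{\sigma(i)})=G_k-\frac1k\sum_\sigma q_\sigma\log q_\sigma\leq G_k+\delta_N .
\]
For $k=\infty$ the left-hand side equals $G_\infty$. By \eqref{e:transfer}, it thus suffices to show that $Z<\infty$ and $\int G_k\,dP\leq o(N)$.

We begin with an estimate that holds for both signs of $\beta$. Let $y_1,\dots,y_N$ be independent with law $\nu$, and let $x$ be any random configuration on the same probability space. We write $\mathbf E$ for the expectation on this space. Using the permutation that optimally matches the $y_i$ to the targets, we get
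\[
G_\infty(x)\leq\sum_iJ(x_i,y_i)+\sum_i\big(\psi^*(p_i)-\psi^*(y_i)\big)+\Big(\sum_i|x_i|^2\Big)^{1/2}\Big(\min_\sigma\sum_i|y_i-p_{\sigma(i)}|^2\Big)^{1/2}.
\]
By (M3) and (M4), the second sum and the minimum have expectation $o(N)$. Hence there are $\varepsilon_N\to0$, independent of the law of $x$ and of the coupling, such that
\begin{equation}\label{e:coupling}
\mathbf E\,G_\infty(x)\leq\mathbf E\sum_iJ(x_i,y_i)+\varepsilon_NN+\varepsilon_N\Big(N\,\mathbf E\sum_i|x_i|^2\Big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Positive temperature.}
Here $Z<\infty$ by \eqref{e:G}. In \eqref{e:coupling}, let $x$ have law $\mu^{\otimes N}$ and let $y_i=\nabla\psi(x_i)$. Then $J(x_i,y_i)=0$, so $\int G_\infty\,d\mu^{\otimes N}=o(N)$. The variables $G_k$ and $\ee^{-\beta G_k}$ are negatively correlated under $\mu^{\otimes N}$. Therefore
\[
\int G_k\,dP\leq\int G_k\,d\mu^{\otimes N}\leq o(N).
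\]

\medskip\noindent\emph{Negative temperature.}
Write $\beta=-t$ with $t>0$. Let $B_K\subset\R^d$ be the ball of radius $K$ about the origin, with $K$ so large that $N\log\mu(B_K)\geq-1$. Define
\[
Z_K=\int_{B_K^N}\ee^{tG_k}\,d\mu^{\otimes N},\qquad P_K=Z_K^{-1}\one_{B_K^N}\,\ee^{tG_k}\mu^{\otimes N},
\]
and set $\mathcal H=\Ent(P_K|\mu^{\otimes N})$ and $\mathcal G=\int G_\infty\,dP_K$. Both quantities are finite. By \eqref{e:G}, $\log Z_K\geq-t\delta_N-1$, and hence
\begin{equation}\label{e:entropy}
\mathcal H=t\int G_k\,dP_K-\log Z_K\leq t\mathcal G+t\delta_N+1 .
\end{equation}

For a bound in the other direction, we use the following transport inequality \cite{BL00,CE17}. If $m=\ee^{-\Psi}dz$ is a probability measure with $\Psi$ convex and $C^1$, and $m'$ is a probability measure with compact support, then
\[
\inf\,\mathbf E\big[\Psi(x)-\Psi(z)-\nabla\Psi(z)\cdot(x-z)\big]\leq\Ent(m'|m),
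\]
where the infimum is over couplings of $z\sim m$ and $x\sim m'$. We take $m=\mu^{\otimes N}$ and $m'=P_K$. The function $-\log\mu-(t+c_0)\psi=U-c_0\psi$ is convex. With $y_i=\nabla\psi(z_i)$, the quantity in brackets is therefore at least $(t+c_0)\sum_iJ(x_i,y_i)$. So there is a coupling, with the $y_i$ independent of law $\nu$, for which
\begin{equation}\label{e:transport}
(t+c_0)\,\mathbf E\sum_iJ(x_i,y_i)\leq\mathcal H+1 .
\end{equation}

It remains to bound the second moment in \eqref{e:coupling}. The entropy inequality and (M2) give $\mathbf E\sum_i|x_i|\leq C(N+\mathcal H)$. Since $\beta<0$ and $\Lambda_k$ is convex, the symmetric measure $P_K$ is log-concave. By Borell's lemma \cite{Bor74}, the first and second moments of a seminorm under a log-concave measure are comparable, so $\mathbf E|x_1|^2\leq C(\mathbf E|x_1|)^2$. Hence
\[
\Big(N\,\mathbf E\sum_i|x_i|^2\Big)^{1/2}\leq C(N+\mathcal H).
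\]
Combining this with \eqref{e:coupling}, \eqref{e:entropy} and \eqref{e:transport}, we obtain
\[
\mathcal G\leq\Big(\frac t{t+c_0}+o(1)\Big)\mathcal G+o(N),
\]
uniformly in $K$. Thus $\mathcal G=o(N)$, uniformly in $K$. Since $\mathcal H\geq0$, the identity in \eqref{e:entropy} also gives $\log Z_K\leq t\mathcal G=o(N)$. Letting $K\to\infty$ for fixed large $N$, we conclude by monotone convergence that $Z<\infty$ and $\int G_\infty\,dP=o(N)$. In view of \eqref{e:G}, this completes the proof. \qed

\end{document}
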